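# Two non-crossing Steiner trees without portals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bereg, Fleszar, Kindermann, Pupyrev, Spoerhase and Wolff gave a polynomial-time approximation scheme (PTAS) for connecting red and blue points in the plane by two non-crossing trees of minimum total length. We give a short, self-contained proof of their theorem with the same running time. It uses no portals, does not perturb the input, and does not call an approximation scheme for the Steiner tree problem. The algorithm is a single deterministic dynamic program over rectangles.

## 1. Introduction

We are given $n\ge2$ distinct points in the plane, called *terminals*, each red or blue. A *solution* $F$ consists of two disjoint connected plane straight-line graphs, one red and one blue, such that every terminal is a vertex of the graph of its color. The empty graph counts as connected. Deleting edges turns any solution into two trees.

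We write $|F|$ for the total length and $\mathrm{OPT}$ for the infimum of $|F|$. As in [2, 5], we take an infimum because the two colors may have to run arbitrarily close to each other. This is the two-colored non-crossing Euclidean Steiner forest problem, 2-CESF.

**Theorem.** *For every $0<\varepsilon\le1$, a solution of length at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $(n/\varepsilon)^{O(1/\varepsilon)}$.*

### Previous work

With one color this is the Euclidean Steiner tree problem, for which Arora [1] and Mitchell [7] gave approximation schemes. Efrat et al. [6] introduced the problem for $k$ colors and gave a $1.21k$-approximation.

The theorem above is the main result of Bereg et al. [4], with running time $O(n^{O(1/\varepsilon)})$ for fixed $\varepsilon$. They also obtained ratio $5/3+\varepsilon$ for three colors and $k+\varepsilon$ for $k$ colors.

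Later work concerns non-crossing tours. Dross et al. [5] gave a randomized $2^{O(1/\varepsilon)}n\operatorname{polylog}n$ scheme for two tours, using portals and a more involved patching lemma. The ratios $5/3+\varepsilon$ for three tours and $k+\varepsilon$ for $k$ tours are due to Baligács et al. [2] and to Bauer and Haunert [3]. For two trees, I know of no proof other than that of [4].

### What is new

The contribution is a simpler proof. It rests on three ideas.

1. **One estimate gives $O(1/\varepsilon)$ crossings per cut.** Take a randomly shifted dissection and mark every $r$-th crossing on each grid line. A stretch of length $\ell$ between consecutive marks needs patching with probability at most $2/\ell$. Its expected cost is therefore constant, whatever its length. There is no sum over levels, and the patches are pairwise disjoint.
2. **Cut through the terminals instead of moving them.** The smallest rectangles then have no terminal inside, and straight chords suffice there.
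3. **Round last, preserving order.** With so few crossings we can afford any polynomial precision. An order-preserving rounding cannot make the colors cross.

This removes the following parts of the original proof (lemma numbers are those of the arXiv version).

| In [4] | Here |
|---|---|
| Perturbing the terminals and undoing it, with rerouting each time (Lemmas 2, 3) | Terminals never move |
| Level-dependent portals, $\Theta(\varepsilon^{-1}\log n)$ per side (Lemma 4) | No portals |
| Ordered sequences of coincident strands and a Catalan bound on the states (Lemma 6) | $O(1/\varepsilon)$ distinct points, counted naively |
| Arora's Steiner tree PTAS in the base case (Lemma 6) | Enumeration of chords |
| One run for each shift of the quadtree | One run, with the shift used only in the analysis |

In exchange we need a sliding move (Section 3) and one paragraph of rounding (Section 4). The one-color PTAS, which [4] assumes, comes out as a special case.

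Several ideas are borrowed, and we prove what we use of them. Patching and the random shift are Arora's [1]. Bridging the middle of a cut and optimizing over all rectangles are Mitchell's [7]. The merge move of Section 3 is the portal-crossing reduction of [4, Lemma 5]. Dragging three strands along a segment appears in the three-color perturbation argument of [4, Lemma 9].

### Conventions

Two pairs of points on the boundary of a rectangle *interleave* if the four points are distinct and alternate in cyclic order. We use two standard facts.

- **(J)** Two paths whose pairs of ends interleave must meet if both lie in the rectangle, or if both avoid its interior. This follows from the Jordan curve theorem.
- On $m$ boundary points, a family of pairs with no two interleaving has at most $2m$ members, since it forms an outerplanar graph.

Time is counted on a real RAM with square roots. A remark at the end treats rational input.

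## 2. The algorithm

Put $r=\lceil60/\varepsilon\rceil$ and $M=12r$. Let $L$ be the least power of two with $L\ge rn$.

Rotate the plane so that the terminals have distinct $x$-coordinates. Each pair of terminals forbids only one direction, so trying $n^2$ directions suffices.

If the bounding boxes of the two colors are disjoint, we solve each color as a separate instance, a single terminal being trivial. We then project each tree onto its own bounding box, which does not increase its length and makes the trees disjoint.

So assume that the two boxes meet, or that only one color occurs. Then $\mathrm{OPT}$ is at least the longer side of the bounding box of all terminals. Scale and translate so that this side has length $L-2$ and the terminals lie in $[1,L-1]^2$. Then

$$\mathrm{OPT}\ge L-2\ge rn/2. \tag{1}$$

### Sketches

To *dissect* an axis-parallel rectangle $Q$, either leave it alone, or split it by a horizontal or vertical segment, called a *cut*, and dissect both parts. The rectangles left unsplit are the *rooms*.

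A *sketch* in $Q$ consists of a dissection of $Q$, a finite set of red and blue points called *nodes* on the boundaries of the rooms, and a set of *chords* for each room. A chord is a pair of equally colored nodes on the boundary of that room. We require:

- **(S1)** Every terminal in $Q$ is a node of its own color.
- **(S2)** No two chords of the same room interleave.
- **(S3)** Every rectangle occurring in the dissection has at most $M$ nodes on its boundary.

Thus a room has at most $2M$ chords. The *cost* of a sketch is the total Euclidean length of its chords. A sketch is *complete* if $Q$ contains all terminals and the nodes and chords of each color form a connected graph.

**Lemma 1.** *A complete sketch of cost $c$ can be turned in polynomial time into a solution of length at most $c+1$.*

*Proof.* We only have to lift the chords off the sides of the rooms. In each room, use affine coordinates in which the room is $[-1,1]^2$. For a node $u$ on its boundary put $u'=u/(1+\eta\|u\|_2)$, where $\eta>0$ is small. The points $u'$ lie on the strictly convex curve $\|z\|_\infty+\eta\|z\|_2=1$, in the same cyclic order as the nodes. This curve lies in the interior of the room.

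Draw each chord $uv$ as the path $u\,u'\,v'\,v$. The segments $uu'$ lie outside the curve, on distinct rays for distinct nodes. The segments $u'v'$ lie inside it and, by (S2), meet only at common ends. Drawings in different rooms meet only at nodes. So we obtain a solution. Each chord grows by at most $4\eta\operatorname{diam}Q$, and we choose $\eta$ so that the total growth is at most $1$. ∎

### The dynamic program

Take the numbers $-L$ and $2L$ and the $x$-coordinates of the terminals. Divide each interval between consecutive ones into $L^{10}$ equal steps. Let $X$ be the set of endpoints of all steps, and define $Y$ likewise from the $y$-coordinates. A *grid sketch* is a sketch whose nodes and rectangle corners all lie in $X\times Y$.

**Lemma 2.** *A cheapest complete grid sketch can be found in time $(n/\varepsilon)^{O(1/\varepsilon)}$.*

*Proof.* The *type* of a sketch in $Q$ records $Q$ and, for each connected component, its color and its set of nodes on $\partial Q$. The type determines whether the sketch is complete. A component with no node on $\partial Q$ remains a component in every extension of the sketch, so we ignore types with more than two such components. This leaves $(M|X||Y|)^{O(M)}=(n/\varepsilon)^{O(1/\varepsilon)}$ types.

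We compute a cheapest grid sketch of each type, in order of increasing area of $Q$. Sketches with a single room have at most $M$ nodes and $2M$ chords, and we enumerate them.

Every other sketch is the union of two sketches, one on each side of its first cut. Conversely, two sketches on the two sides of a cut form a sketch exactly when they have the same colored nodes on the cut and together have at most $M$ nodes on $\partial Q$. This condition and the type of the union depend only on the two types, and costs add. So it suffices to try all pairs of sketches already stored. ∎

The algorithm is Lemma 2 followed by Lemma 1. It remains to show that a cheap complete grid sketch exists. None of the constructions below is carried out by the algorithm.

## 3. Patching two colors

A *crossing* of a solution $F$ with a segment is a point where the interior of an edge of $F$ meets the segment transversally.

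**Lemma 3.** *Let a solution $F$ meet a segment $\sigma$ only in crossings, and let $P\subset\sigma\setminus F$ be finite. Inside any given neighborhood of $\sigma$, we can change $F$ into a solution that*

1. *is longer by at most $7|\sigma|$;*
2. *meets $\sigma$ in at most three points and gains no point on the rest of the line through $\sigma$;*
3. *gains at most three points on each ray that starts in $P$ and is perpendicular to $\sigma$.*

*Proof.* Say $\sigma$ is horizontal. We use two moves.

**Slide.** A crossing can be moved along a stretch of $\sigma$ that is otherwise free of $F$: replace a short piece of its edge by a thin hairpin around the stretch. If the stretch has length $\ell$, this costs $2\ell$ plus an arbitrarily small amount.

**Merge.** Four consecutive crossings $a,b,c,d$ within distance $\delta$ can be reduced to at most three, at cost $O(\delta)$. To see this, take a thin rectangle $U$ around the segment $ad$, of diameter at most $2\delta$, that meets $F$ only in four straight strands running from its bottom to its top. Call their upper ends $a^+,\dots,d^+$ and their lower ends $a^-,\dots,d^-$. When we delete a strand, we keep its ends.

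If two neighboring strands have the same color, say $a$ and $b$, delete strand $b$ and add the segments $a^+b^+$ and $a^-b^-$.

Otherwise, say $a,c$ are red and $b,d$ are blue. Delete strands $b$ and $c$. Every red point is still connected to $c^+$ or $c^-$, and every blue point to $b^+$ or $b^-$. Reflecting if necessary, assume that $a$ is connected to $c^+$. Then a red path joins $c^+$ to $a^+$ or $a^-$ and avoids the interior of $U$. Its ends separate $b^+$ from both $d^+$ and $d^-$ on $\partial U$. By (J), $d$ is not connected to $b^+$, so it is connected to $b^-$.

Now join $c^-$ to the midpoint of $aa^-$, and join $b^+$ to the midpoint of $dd^+$. Both colors are connected again. They remain disjoint, because both new segments run between strands $a$ and $d$, one below $\sigma$ and one above it.

```
 a+  b+  c+  d+          a+  b+  c+  d+
 |   :   |   :           |   :.......:
 |   :   |   :    -->    |           :
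 |   :   |   :           |_______    :
 |   :   |   :           |       |   :
 a-  b-  c-  d-          a-  b-  c-  d-
```

**Sweep.** Let $x_1,\dots,x_t$ be the crossings from left to right. We may assume $t\ge4$. Choose $\delta$ much smaller than all distances within $\{x_1,\dots,x_t\}\cup P$.

Before round $i=1,\dots,t-1$, the crossings $x_1,\dots,x_i$ have been replaced by at most three crossings within distance $\delta$ of $x_i$. Slide these, rightmost first, to within distance $\delta$ to the left of $x_{i+1}$. If this makes four crossings there, including $x_{i+1}$, merge them.

The total cost is at most $6|\sigma|+O(t\delta)$, which is at most $7|\sigma|$ for small $\delta$. A ray starting in $P$ is passed in at most one round, by at most three hairpins, and each of them meets it once. ∎

## 4. A cheap sketch exists

**Proposition 4.** *There is a complete grid sketch of cost at most $(1+28/r)(\mathrm{OPT}+1)+11n+1$.*

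*Proof.* Fix a solution $F$ with $|F|<\mathrm{OPT}+1$. We may assume that $F\subset(0,L)^2$. Indeed, apply to both coordinates an increasing piecewise linear map that is the identity on $[1,L-1]$ and has small slope elsewhere. This is injective and does not increase length. By moving the non-terminal vertices slightly, we may also assume that all vertices have distinct $x$-coordinates.

**Step 1: dissect.** Choose $(\alpha,\beta)$ uniformly from $(0,L)^2$. The square
$$Q=[-\alpha,2L-\alpha]\times[-\beta,2L-\beta]$$
contains $F$ in its interior. Halve it by a vertical cut, halve both parts by horizontal cuts, and repeat in the four squares until only unit squares remain. Call these cuts *dyadic*. They form a unit grid.

Then, for each terminal in turn, split the room containing it by a vertical *terminal cut* through it. These $n$ cuts have length $1$.

With probability one, $F$ has no vertex on a dyadic cut and contains no endpoint of any cut. So $F$ meets the cuts only in terminals and crossings.

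**Step 2: cover most crossings by short bridges.** On each line of the unit grid, list the crossings in order and mark every $r$-th one. A *gap* is the segment between two consecutive marks on a line.

The *bridge* of a dyadic cut is the union of the gaps contained in that cut. It is a segment or is empty, and fewer than $2r$ crossings of the cut lie outside it. A terminal cut has two bridges: the convex hull of its crossings above the terminal, and that of its crossings below.

We claim that the expected total length of the bridges is at most

$$4|F|/r+n. \tag{2}$$

The terminal cuts contribute at most $n$. An edge of $F$ with horizontal and vertical extents $\Delta x$ and $\Delta y$ crosses $\Delta x+\Delta y$ grid lines in expectation. So the expected number of gaps is at most $2|F|/r$.

Now condition on the fractional parts of $\alpha$ and $\beta$. This fixes the grid lines and the gaps. Consider a gap of length $\ell$, and note that $\ell<L$. Let $i$ be the distance of its line from the parallel left or bottom side of $Q$. Then $i$ is an integer that is uniformly distributed modulo $L$.

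A dyadic cut made while quartering a square of side $s$ has length at most $s$, and its distance from that side of $Q$ is a multiple of $s/2$. So the gap can be contained in a cut only if $2^j$ divides $i$, where $j\ge0$ is least with $2^j\ge\ell/2$. This has probability $2^{-j}\le2/\ell$. Each gap therefore contributes at most $\ell\cdot2/\ell=2$ in expectation, which proves the claim.

Fix $(\alpha,\beta)$ as in Step 1 for which the total length of the bridges is at most (2).

**Step 3: patch.** Each bridge lies in the relative interior of its cut, so the bridges are pairwise disjoint. Give them disjoint neighborhoods in the interior of $Q$, each so small that it meets only the bridge's own cut and the cuts that end on the bridge. The latter are perpendicular to the bridge.

Apply Lemma 3 to every bridge, with $P$ the set of endpoints of cuts on it. We obtain a solution $F'$ with
$$|F'|\le(1+28/r)|F|+7n.$$

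Each end of a cut lies on at most one bridge, so a cut gains at most six points from the patching of other cuts. Hence $F'$ meets a dyadic cut in at most $2r+3+6$ points and a terminal cut in at most $1+3+3+6$ points. Both numbers are at most $3r$. Every side of a rectangle of the dissection lies in a single cut or in $\partial Q$. So $F'$ meets the boundary of each such rectangle in at most $12r=M$ points.

**Step 4: straighten.** Prune $F'$ until each color is a tree whose leaves are terminals. Then $F'$ has fewer than $n$ *branch vertices*, that is, vertices of degree at least three. Take as nodes the points of $F'$ on the cuts, with their colors. Then (S1) and (S3) hold.

Removing the nodes breaks $F'$ into connected *pieces*, each in the interior of a room. Replace each piece by a path of chords through the nodes it touches, taken in their order around the room. Each color stays connected. Chords from the same piece do not interleave by construction, and chords from different pieces do not interleave by (J). So we have a complete sketch.

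Since all leaves are nodes, a piece without a branch vertex is an arc between two nodes, and its chord is no longer than the arc. Fewer than $n$ other pieces exist. Each is replaced by a path no longer than the perimeter of its room, which is at most $4$. So the sketch costs at most $|F'|+4n$.

**Step 5: round.** There are $4L^2+n\le5L^2$ rooms, and we have $M\le6L$ and $L\ge120$. So the sketch has at most $L^4$ chords, and at most $L^4$ nodes and corners together.

Partition $[-L,2L)$ into left-closed, right-open *blocks* of $L^4$ consecutive steps of $X$. Each block has length at most $3L^{-5}$, and the $x$-coordinate of each terminal is the left end of a block. In each block, move the $j$-th smallest $x$-coordinate used by a node or corner to the $j$-th point of $X$ in that block. Do the same for the $y$-coordinates.

Both maps are strictly increasing and fix the coordinates of the terminals. So they preserve the structure of the dissection, the incidences between nodes and rectangles, and all cyclic orders. The result is a complete grid sketch. Each chord grows by at most $12L^{-5}$, so the cost grows by at most $12/L\le1$.

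The final cost is at most $(1+28/r)|F|+11n+1$. ∎

**Proof of the theorem.** By Proposition 4 and Lemmas 1 and 2, the algorithm runs in time $(n/\varepsilon)^{O(1/\varepsilon)}$ and returns a solution of length at most

$$\Big(1+\frac{28}{r}\Big)(\mathrm{OPT}+1)+11n+2\;\le\;\Big(1+\frac{28}{r}\Big)\mathrm{OPT}+13n\;\le\;\Big(1+\frac{54}{r}\Big)\mathrm{OPT}\;\le\;(1+\varepsilon)\mathrm{OPT}.$$

The three inequalities use $n\ge2$, then (1), then $r\ge60/\varepsilon$. ∎

**Remark (rational input).** For rational input, choose a rational rotation, so that $X$ and $Y$ are rational. In Lemma 2, round each chord length up to a multiple of $L^{-4}$. This adds at most $1$ to the cost of the sketch of Proposition 4, and the last inequality above absorbs it. Each bend in Lemma 1 is described by a single square root. So the bit complexity is also polynomial for fixed $\varepsilon$.
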